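# Optimal quantum computation of molecular forces without reflections about the ground state

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known algorithms for reading forces out of a ground state pay the product of three quantities: the Hamiltonian normalization $\lambda_H$, a norm of the force operators, and the inverse spectral gap. Here we replace the last two by the quantum metric $g$, which measures how fast the state changes when the nuclei move. Given one copy of the state and a tight upper bound on $g$, our algorithm estimates the force vector to 2-norm error $\epsilon$ with $O(\lambda_H\,\mathrm{tr}\sqrt g/\epsilon)$ calls to a block encoding of the Hamiltonian. No spectral gap enters this bound. We prove a matching lower bound, valid for small $\epsilon$ around every Hamiltonian with a nondegenerate target state. For Coulomb systems, a sum rule then lowers the dependence on the gap $\gamma$ from $\gamma^{-1}$ to at most $\gamma^{-1/2}$. For $N_a$ atoms in $N$ plane waves, under stated boundedness conditions, the Toffoli count becomes $\widetilde O(N^{2/3}N_a^{7/3}/\epsilon)$. The count previously reported for simultaneous force estimation is $\widetilde O(N^{4/3}N_a^{10/3}/\epsilon)$.

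## I. Introduction

Geometry optimization, reaction path searches and molecular dynamics all need the gradient of the electronic energy. On a quantum computer this gradient is harder to obtain than the energy itself. The ground state is an eigenstate of the Hamiltonian but not of the force operators, so a precise force measurement tends to destroy it. Most of the cost of existing algorithms goes into preventing or undoing this damage.

An early proposal [1] applied Jordan's gradient algorithm [2] to molecular properties. O'Brien et al. [3] gave detailed fault-tolerant costings of three methods, based on finite differences, overlap estimation [4], and gradient-based expectation value estimation [5, 6]. The last of these estimates $M$ force components, each block-encoded with normalization $\lambda_F$, using $\widetilde O(\lambda_H\lambda_FM/(\gamma\epsilon))$ Hamiltonian calls. The factor $\lambda_H/\gamma$ is the price of one reflection about the ground state.

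Later work refined the circuits [7] and the estimation of many observables [8, 9]. A parallel line studies readout from a single copy of a gapped ground state [10, 11]. The strongest general result we know is that of Wada and Yoshioka [12]. From one copy, they estimate $M$ observables $F_i$, each to error $\epsilon'$, in evolution time $\widetilde O(\|\sum_iF_i^2\|^{1/2}/(\gamma\epsilon'))$. Refs. [11, 12] also prove that their bounds are nearly optimal in the worst case over Hamiltonians with gap $\gamma$.

In this work we determine the cost at each individual Hamiltonian (Table I). At constant failure probability our bound is never larger than the gap-based bounds, and for forces it can be polynomially smaller. There are two reasons. The large norm of a force operator comes from very energetic excitations, which hardly change the state. Also, the excitations that set the gap may couple only weakly to a given nucleus.

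| Method | Calls to the Hamiltonian block encoding |
|---|---|
| Overlap estimation [3] | $\widetilde O(\lambda_H\lambda_FM^{3/2}/(\gamma\epsilon))$ |
| Finite differences [3] | $\widetilde O(\lambda_HcM^{3/2}/\epsilon)$, plus repeated state preparation |
| Gradient-based estimation [3] | $\widetilde O(\lambda_H\lambda_FM/(\gamma\epsilon))$ |
| Single-copy readout [12] | $\widetilde O(\lambda_H\sqrt M\,\lVert\sum_iF_i^2\rVert^{1/2}/(\gamma\epsilon))$ |
| This work, upper bound | $O(\lambda_H\,\mathrm{tr}\sqrt g/\epsilon)$ |
| This work, lower bound | $\Omega(\lambda_H\,\mathrm{tr}\sqrt g/\epsilon)$ |

*Table I. Cost of reaching 2-norm error $\epsilon$ with constant probability. The constant $c$ bounds the growth of high derivatives of the energy. All methods also need an initial preparation of the state.*

The algorithm replaces each reflection about the ground state by just two Hamiltonian calls. Several of its ingredients come from earlier work:

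- The replacement rests on the mechanism of the effective spectral gap lemma [13], in the form given by Apers, Roland and Zhang [14] within the theory of transducers [15].
- Kothari and O'Donnell [16] alternate a reflection with a Cayley transform to estimate means.
- We use a clock with linear dispersion [17], and read out the result as Jordan does [2].
- The lower bound is an adversary argument [18]. Ref. [12] uses a related family of hidden bits for its worst-case bound.

Our contributions are a walk that accumulates the phase $e^{-i\langle F\rangle}$ at a cost set by the linear response of the state, the matching lower bound at every Hamiltonian, and the resulting costs for molecules.

### A. Outline

Sec. II defines the quantum metric and the access model. Sec. III constructs and costs the algorithm, and Sec. IV proves the lower bound. Sec. V applies the results to plane-wave electronic structure and to a metallic chain. We conclude in Sec. VI. The appendices contain the supporting estimates.

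## II. Energy derivatives and the response of the eigenstate

### A. The quantum metric

Let $H(\mathbf R)$ be a smooth family of Hermitian matrices with $M$ real parameters, so that $M=3N_a$ for nuclear forces. At the geometry of interest, let $H\psi=E\psi$ with $\|\psi\|=1$, and put

$$
F_i=\frac{\partial H}{\partial R_i},\qquad f_i=\langle\psi|F_i|\psi\rangle .
$$

For atom-centered orbitals, $F_i$ includes the Pulay terms derived in Ref. [3].

Suppose that $E$ is nondegenerate, at distance $\gamma$ from the rest of the spectrum. Then $\mathbf f=\nabla E$. The response vectors $\phi_i=\partial\psi/\partial R_i$, in the gauge $\langle\psi|\phi_i\rangle=0$, solve

$$
(H-E)\phi_i+(F_i-f_i)\psi=0. \tag{1}
$$

The quantum metric [19] is the matrix $g_{ij}=\mathrm{Re}\langle\phi_i|\phi_j\rangle$. Its diagonal entries are the fidelity susceptibilities

$$
g_{ii}=\sum_{a:\,E_a\ne E}\frac{|\langle\psi_a|F_i|\psi\rangle|^2}{(E_a-E)^2}. \tag{2}
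$$

If $\|F_i\|\le\lambda_F$, the Cauchy–Schwarz inequality and Eq. (2) give

$$
\mathrm{tr}\sqrt g\le\sqrt{M\,\mathrm{tr}\,g}\le\frac{\sqrt{M\sum_i\mathrm{Var}_\psi F_i}}{\gamma}\le\frac{\sqrt M\,\|\sum_iF_i^2\|^{1/2}}{\gamma}\le\frac{M\lambda_F}{\gamma}. \tag{3}
$$

The last two expressions are those of Refs. [12] and [3], respectively.

### B. Block encodings

We are given a unitary $U_H$ whose block with all ancillas in $|0\rangle$ is $H/\lambda_H$. Controlled and inverse calls are allowed.

Fix a tolerance $\epsilon_i>0$ for each component. We use $M$ pointer registers, each prepared in the phase estimation state [20]

$$
\sum_{m=-D/2}^{D/2-1}c_m|m\rangle,\qquad c_m=\sqrt{2/D}\,\cos(\pi m/D). \tag{4}
$$

Here $D\ge4$ is a power of two with $D\ge8\lambda_F/\min_i\epsilon_i$. The value $m$ in register $i$ represents $\theta_i=8m/(D\epsilon_i)$. Under the probabilities $c_m^2$, the $\theta_i$ are independent, have mean zero, and satisfy $|\theta_i|\le4/\epsilon_i$.

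The force operators are accessed through a unitary $U_F$ that, controlled on $\theta$, block-encodes

$$
F_\theta/\Lambda,\qquad F_\theta=\sum_i\theta_iF_i,\qquad\Lambda\ge1 .
$$

One call to the block encodings of the $F_i/\lambda_F$, with $i$ selected coherently, achieves $\Lambda=4\lambda_F\sum_i\epsilon_i^{-1}$ by a linear combination of unitaries. When the target failure probability is $\delta$, we allow $U_F$ to be incorrect on a set of $\theta$ of probability at most $\delta^2/100$.

We write $T_H$ and $T_F$ for the Toffoli costs of $U_H$ and $U_F$, including a reflection on their ancillas. Note that $T_F$ includes the coherent selection of a component. The notation $\widetilde O$ hides logarithms of all parameters, including those due to finite-precision arithmetic.

## III. Algorithm to compute forces in fault tolerance

### A. Replacement of the reflection by two Hamiltonian calls

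Let $U$ block-encode an operator $K$. The case to keep in mind is $K\propto H-E$. Let $\Pi$ project onto the zero state of the ancillas of $U$, and identify system vectors with vectors in the range of $\Pi$. Define

$$
\mathcal R=2\Pi-I,\qquad \mathcal C=-\mathcal RU\mathcal RU^\dagger .
$$

Up to a sign, $\mathcal C$ is two steps of the qubitization walk [21]. For system vectors $\psi$ and $\zeta$, we have $\mathcal RU^\dagger\psi=2K^\dagger\psi-U^\dagger\psi$ and $\mathcal R\zeta=\zeta$. Therefore

$$
\mathcal C\psi=\psi-2\mathcal RUK^\dagger\psi,\qquad \mathcal CU\zeta=-\mathcal RU\zeta. \tag{5}
$$

Write $U\zeta=K\zeta+\zeta^\perp$, where $\Pi\zeta^\perp=0$. If $K^\dagger\psi=0$, then $\mathcal C$ fixes $\psi$ and sends $K\zeta+\zeta^\perp$ to $-K\zeta+\zeta^\perp$. It thus acts on $K\zeta$ as a reflection about $\psi$ would, provided that $\zeta^\perp$ is also present.

By Eq. (1), the vector that a force operator leaks out of $\psi$ has the form $K\zeta$, with $\zeta$ proportional to the response vector. We never prepare $\zeta^\perp$. It appears only in the analysis, with a small coefficient.

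### B. Writing an expectation value into a phase

Let $F$ be Hermitian. We wish to apply the phase $e^{-if}$, where $f=\langle\psi|F|\psi\rangle$ may be very large. To do this we send a clock wave packet through a region in which it couples to $F$.

Define the $C^3$ functions

$$
u_0(x)=\sin^4(\pi x)\,\mathbf 1_{[0,1]}(x),\qquad w(x)=\tfrac83\sin^4(\pi x)\,\mathbf 1_{[1,2]}(x).
$$

Put $W(x)=\int_0^xw$, so that $W=1$ for $x\ge2$. On a circle of length 4, and for $0\le t\le2$, the function

$$
u(x,t)=u_0(x-t)\,e^{-ifW(x)} \tag{6}
$$

solves $i\partial_tu=(p+fw)u$, where $p=-i\partial_x$. Its time derivatives are bounded independently of $f$, which is the purpose of the clock.

The clock register has $L$ states, with $L$ a power of two. For a function $v$, let

$$
\mathcal Sv=\mathcal N^{-1}\sum_{l=0}^{L-1}v(4l/L)|l\rangle ,
$$

where $\mathcal N$ makes $u_{\rm in}=\mathcal Su_0$ a unit vector. Let $u_{\rm out}$ be $u_{\rm in}$ shifted by $L/2$ sites. The function $w$ acts as a diagonal operator. The momentum $p_L$ has eigenvalue $\pi m/2$ on $\mathcal Se^{i\pi mx/2}$, for $-L/2\le m<L/2$.

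Write $\mathrm{cay}(y)=(1-iy)/(1+iy)$. For $n$ steps of size $h=2/n$, our walk operator is

$$
\mathcal W=\mathcal C\,\big[\Pi\,\mathrm{cay}(h\mathcal A/2)+(I-\Pi)\big],\qquad \mathcal A=p_L\otimes I+w\otimes F. \tag{7}
$$

It is unitary, and each application calls $U$ or its inverse twice.

**Lemma 1.** *Suppose that $\|\psi\|=1$, $f$ is real, $(F-f)\psi=K\zeta+r$, and $L\ge\max(16,8|f|)$. Then, with an absolute implied constant,*

$$
\big\|\mathcal W^n(u_{\rm in}\otimes\psi)-e^{-if}u_{\rm out}\otimes\psi\big\|
=O\!\Big(\frac{\|\zeta\|}{n}+n\|K^\dagger\psi\|+\|r\|+\frac1{n^2}+\frac1L\Big). \tag{8}
$$

*Proof.* Let $v_j=\mathcal Su(\cdot,jh)$ and $\bar v_j=(v_j+v_{j+1})/2$. Then $v_0=u_{\rm in}$ and $v_n=e^{-if}u_{\rm out}$. Appendix A shows that $\|v_j\|=O(1)$, that $\|v_{j+1}-v_j\|=O(h)$, and that

$$
v_{j+1}-v_j=-ih(p_L+fw)\bar v_j+d_j,\qquad\|d_j\|=O(h^3+h/L). \tag{9}
$$

For $j<n$, set

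$$
z_j=\tfrac{ih}2w\bar v_j,\qquad e_j=\tfrac12d_j\otimes\psi+z_j\otimes r,
$$

and put $z_n=z_{n-1}$. Then $\|z_j\|=O(h)$ and $\|z_{j+1}-z_j\|=O(h^2)$. Substituting $F\psi=f\psi+K\zeta+r$ and using Eq. (9) gives

$$
\begin{aligned}
(1+\tfrac{ih}2\mathcal A)(\bar v_j\otimes\psi)&=v_j\otimes\psi+z_j\otimes K\zeta+e_j,\\
(1-\tfrac{ih}2\mathcal A)(\bar v_j\otimes\psi)&=v_{j+1}\otimes\psi-z_j\otimes K\zeta-e_j .
\end{aligned}
$$

The unitary $\mathrm{cay}(h\mathcal A/2)$ maps the first vector to the second.

We compare the walk with the sequence

$$
Y_j=v_j\otimes\psi+z_j\otimes\mathcal RU\zeta=v_j\otimes\psi+z_j\otimes(K\zeta-\zeta^\perp).
$$

The bracket in Eq. (7) leaves the $\zeta^\perp$ term unchanged. Up to an error $2\|e_j\|$, it therefore maps $Y_j$ to

$$
v_{j+1}\otimes\psi-z_j\otimes(K\zeta+\zeta^\perp)=v_{j+1}\otimes\psi-z_j\otimes U\zeta .
$$

By Eq. (5), $\mathcal C$ maps this vector to $v_{j+1}\otimes\psi+z_j\otimes\mathcal RU\zeta$, up to an error $O(\|K^\dagger\psi\|)$. Replacing $z_j$ by $z_{j+1}$ adds an error $O(h^2\|\zeta\|)$. Hence

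$$
\|\mathcal WY_j-Y_{j+1}\|=O\big(h^2\|\zeta\|+\|K^\dagger\psi\|+h\|r\|+h^3+h/L\big).
$$

Since $\mathcal W$ is unitary, the total error is at most the sum over the $n$ steps. Finally, $Y_0$ and $Y_n$ differ from $v_0\otimes\psi$ and $v_n\otimes\psi$ by $O(h\|\zeta\|)$. ∎

Neither $\|F\|$ nor a spectral gap appears in Eq. (8).

### C. Simultaneous estimation of the force components

We now run the walk with $F=F_\theta$, controlled on the pointers. It is useful to allow approximate solutions of Eq. (1).

**Theorem 2.** *Let $\psi$ be a normalized eigenvector of $H$ with unknown eigenvalue $E$, and let $0<\delta\le1/2$. Suppose that there exist vectors $\phi_i,r_i$ with*

$$
(H-E)\phi_i+(F_i-f_i)\psi=r_i,\qquad
\sum_i\frac{\|\phi_i\|^2}{\epsilon_i^2}\le\Gamma^2,\qquad
\sum_i\frac{\|r_i\|^2}{\epsilon_i^2}\le\varrho^2, \tag{10}
$$

*where $\Gamma\ge1/\lambda_H$ is known. There is an algorithm that takes one copy of $\psi$ and returns estimates $\hat f_i$ together with the system register. Its output is within trace distance $\delta+O(\varrho)$ of an ideal output. In the ideal output, the system is in the state $\psi$, and the $\hat f_i$ are independent with $\mathbb E(\hat f_i-f_i)^2\le\epsilon_i^2$.*

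*Either of the following costs can be achieved:*

*(a) $O(\lambda_H\Gamma\,\delta^{-2}\log\delta^{-1})$ calls to $U_H$ and $\widetilde O((\Lambda+\lambda_H\Gamma)/\delta)$ calls to $U_F$;*

*(b) $\widetilde O(\lambda_H\Gamma/\delta^2)$ calls to $U_H$ and $\widetilde O(\Lambda/\delta)$ calls to $U_F$.*

*For constant $\delta$, version (b) uses $\widetilde O(T_H\lambda_H\Gamma+T_F\Lambda+M)$ Toffoli gates.*

*Proof.* Let $\kappa\ge16$ be a large absolute constant, and let $L$ be the least power of two with $L\ge\kappa\Lambda/\delta$. The algorithm has four steps.

1. Use phase estimation to find $\tilde E\in[-\lambda_H,\lambda_H]$ with $|\tilde E-E|\le\tau:=\delta^2/(\kappa^2\Gamma)$.
2. Prepare the pointers in the state (4) and the clock in $u_{\rm in}$.
3. Apply $\mathcal W^n$ with $F=F_\theta$, where $K$ and $n$ are specified below.
4. Measure each pointer in the Fourier basis.

Step 1 succeeds and preserves $\psi$, up to error $\delta/10$, using $O(\lambda_H\tau^{-1}\log\delta^{-1})$ calls (Appendix B).

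Let $\phi_\theta$, $r_\theta$ and $f_\theta$ denote the linear combinations with coefficients $\theta_i$. Write $\|\cdot\|_{\rm rms}$ for the root mean square of a norm over $\theta$. Cross terms vanish because the $\theta_i$ are independent with mean zero, so

$$
\|\phi_\theta\|_{\rm rms}\le4\Gamma,\qquad\|r_\theta\|_{\rm rms}\le4\varrho .
$$

Eq. (10) gives

$$
(F_\theta-f_\theta)\psi=-(H-\tilde E)\phi_\theta+r'_\theta,\qquad r'_\theta=r_\theta+(E-\tilde E)\phi_\theta, \tag{11}
$$

with $\|r'_\theta\|_{\rm rms}\le4\varrho+4\delta^2/\kappa^2$.

The values of $\theta$ on which $U_F$ is incorrect contribute at most $\delta/5$ to the norm of the error, and we now exclude them. For the others, $|f_\theta|\le\|F_\theta\|\le\Lambda$, so the condition on $L$ in Lemma 1 holds.

*Version (a).* Take

$$
K=\frac{H-\tilde E}{2\lambda_H},\qquad\zeta_\theta=-2\lambda_H\phi_\theta,\qquad n=\lceil\kappa\lambda_H\Gamma/\delta\rceil .
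$$

One call to $U_H$ block-encodes $K$. We have $\|\zeta_\theta\|_{\rm rms}/n\le8\delta/\kappa$ and $n\|K^\dagger\psi\|\le n\tau/(2\lambda_H)\le\delta/\kappa$.

*Version (b).* Put $\mu=\Lambda/\Gamma$. If $\mu\ge\lambda_H$, version (a) already has the claimed cost. Otherwise take $n=\lceil\kappa\Lambda/\delta\rceil$ and

$$
K=\frac{I-\mathrm{cay}((H-\tilde E)/\mu)}2=\frac{H-\tilde E}{H-\tilde E-i\mu},\qquad
\zeta_\theta=-(H-\tilde E-i\mu)\phi_\theta .
$$

By Appendix B, a block encoding of $K$ costs $\widetilde O(\lambda_H/\mu)$ calls to $U_H$. The whole walk thus uses $\widetilde O(\lambda_H\Gamma/\delta)$ calls. Eq. (11) gives $\|\zeta_\theta\|\le\Lambda+\|r'_\theta\|+\mu\|\phi_\theta\|$, so $\|\zeta_\theta\|_{\rm rms}/n=O(\delta/\kappa+\varrho)$. Also, $n\|K^\dagger\psi\|\le n\tau/\mu\le2\delta/\kappa$.

*Accuracy.* In both versions, Eq. (11) reads $(F_\theta-f_\theta)\psi=K\zeta_\theta+r'_\theta$. Errors belonging to different $\theta$ are orthogonal. Lemma 1 and Minkowski's inequality show that step 3 acts as

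$$
|\theta\rangle\otimes u_{\rm in}\otimes\psi\longmapsto e^{-i\sum_i\theta_if_i}\,|\theta\rangle\otimes u_{\rm out}\otimes\psi
$$

on the pointer superposition, up to an error $O(\delta/\kappa+\varrho)$. The ideal final state is a product over the pointers, the clock and the system. Appendix B shows that measuring pointer $i$ gives mean squared error at most $\epsilon_i^2$. We implement each Cayley transform to error $\delta/(\kappa n)$. For large $\kappa$, all errors then total at most $\delta+O(\varrho)$.

*Force calls.* The operator $\mathcal A$ has a block encoding with normalization $O(L+\Lambda)$. It uses one call to $U_F$, together with Fourier transforms and arithmetic on the clock. By Appendix B, each $\mathrm{cay}(h\mathcal A/2)$ costs $\widetilde O(1+(L+\Lambda)/n)$ calls. The total is $\widetilde O(n+\Lambda/\delta)$.

The remaining gates number polylogarithmically many per call and per pointer. ∎

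### D. Total cost for the force vector

Take $\sum_i\epsilon_i^2=\epsilon^2/9$ and $\delta=1/9$. By Markov's inequality, $\|\hat{\mathbf f}-\mathbf f\|_2\le\epsilon$ with probability at least $2/3$, provided that $\varrho$ is below a small absolute constant.

**Corollary 3.** *Let $E$ be nondegenerate. From one copy of $\psi$, the gradient can be estimated to 2-norm error $\epsilon$, with probability at least $2/3$, using*

*(i) $O(1+\lambda_H\sqrt{Mt}/\epsilon)$ calls to $U_H$, if a number $t\ge\mathrm{tr}\,g$ is known;*

*(ii) $O(1+\lambda_H\,\mathrm{tr}\sqrt{\hat g}/\epsilon)$ calls to $U_H$, if a real positive definite matrix $\hat g\succeq g$ is known.*

*Proof.* Use the exact response vectors, so that $\varrho=0$. For (i), take $\epsilon_i=\epsilon/(3\sqrt M)$, for which $\Gamma=3\sqrt{Mt}/\epsilon$ satisfies Eq. (10).

For (ii), rotate the coordinates so that $\hat g=\mathrm{diag}(s_i^2)$ with $s_i>0$. This preserves the 2-norm and affects only $U_F$. With $S=\sum_is_i$, choose $\epsilon_i^2=\epsilon^2s_i/(9S)$. Then $\sum_ig_{ii}/\epsilon_i^2\le9S^2/\epsilon^2$. ∎

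With equal tolerances and the generic construction of $U_F$, version (b) has Toffoli count

$$
\widetilde O\!\left(\frac{T_H\lambda_H\sqrt{M\,\mathrm{tr}\,g}+T_F\lambda_FM^{3/2}}{\epsilon}\right). \tag{12}
$$

The two normalizations now add instead of multiplying. Preparing a ground state from a trial state with overlap $a_0$ takes a further $\widetilde O(\lambda_H/(a_0\gamma))$ calls [22]. This is paid once and does not depend on $\epsilon$, since a preparation error simply adds to the failure probability.

To bound the error of every component by $\epsilon'$, as in Ref. [12], assign $O(\log M)$ pointers of tolerance $\epsilon'/2$ to each $F_i$ and take medians. Independence of the ideal outputs gives a cost of $O(1+\lambda_H\sqrt{\mathrm{tr}\,g\,\log(2M)}/\epsilon')$, still from one copy.

The algorithm needs an upper bound on the response, just as earlier ones need a lower bound on the gap. Eq. (3) always supplies one, and Sec. V gives others. The $g_{ii}$ can also be estimated coarsely on the device [23], at a cost independent of $\epsilon$.

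### E. Other forms of access to the Hamiltonian

Theorem 2 may be applied to a function $H'$ of $H$, since $\psi$ remains an eigenvector. We take $\delta$ constant and $\varrho=0$.

*Time evolution.* The operator $H'=\lambda_H\sin(H/\lambda_H)$ is block-encoded by controlled forward and backward evolution for time $O(1/\lambda_H)$. On $[-1,1]$ we have $|\sin x-\sin y|\ge|x-y|/2$, so the response vectors at most double in norm. The total evolution time is $O(\Gamma)$. The improvement in Eq. (3) therefore also holds in the model of Refs. [11, 12].

*Spectrum amplification.* Suppose that $H=E_0+\lambda B^\dagger B$ with $B$ block-encoded [24], and that we know $\Delta>0$ with $E-E_0\le\Delta\le\lambda$. Take

$$
H'=-\frac{\Delta^2}{H-E_0+\Delta}=-\frac{\Delta}{1+(\lambda/\Delta)B^\dagger B}.
$$

By Appendix B, this has a block encoding with normalization $O(\Delta)$ that uses $\widetilde O(\sqrt{\lambda/\Delta})$ calls to $B$. Its response vectors are

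$$
\phi_i'=\Delta^{-2}(E-E_0+\Delta)(H-E_0+\Delta)\phi_i,\qquad\|\phi_i'\|\le4\|\phi_i\|+\frac{2\sqrt{\mathrm{Var}_\psi F_i}}{\Delta}.
$$

Given $\Gamma_F^2\ge1+\sum_i\mathrm{Var}_\psi F_i/\epsilon_i^2$, the number of calls to $B$ is $\widetilde O(\sqrt{\lambda\Delta}\,(\Gamma+\Gamma_F/\Delta))$. Forces thus inherit the reduced normalization $\sqrt{\lambda\Delta}$ used for energies.

## IV. A matching lower bound at every Hamiltonian

An algorithm that reads the Hamiltonian from its block encoding must also be correct on nearby Hamiltonians. This requirement alone forces the cost in Corollary 3.

**Theorem 4.** *Fix $H$, $U_H$, a nondegenerate eigenvector $\psi$, and Hermitian operators $F_i$ with $g\ne0$. For every sufficiently small $\epsilon$, there is a finite family of Hamiltonians $H_b=H+O(\epsilon)$, block-encoded with normalization $2\lambda_H$, with the following property.*

*Let $\psi_b$ be the eigenvector of $H_b$ near $\psi$. Suppose that an algorithm, given one copy of $\psi_b$, estimates $(\langle\psi_b|F_i|\psi_b\rangle)_i$ to 2-norm error $\epsilon$ with probability at least $2/3$ for every $b$. Then it makes at least*

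$$
\frac{\lambda_H\,\mathrm{tr}\sqrt g}{1200\,\epsilon}
$$

*calls to the block encoding. This holds even if it knows $H$ and all the $F_i$ completely.*

*Proof.* In this proof, the constants in $O(\cdot)$ may depend on the fixed instance.

*The family.* Rotate the coordinates so that $g=\mathrm{diag}(s_i^2)$ with $s_i\ge0$, and discard indices with $s_i=0$. Put

$$
S=\sum_is_i,\qquad q_i=s_i/S,\qquad\xi_i=\phi_i/s_i,\qquad P_i=|\xi_i\rangle\langle\xi_i|,\qquad a_i=4\epsilon\sqrt{q_i}/s_i .
$$

The Gram matrix $G$ of the $\xi_i$ satisfies $G+\bar G=2I$. Both terms are positive semidefinite, so $G\preceq2I$, and hence $\sum_iP_i\preceq2I$.

For a string $b$ of signs, let

$$
H_b=H+V_b,\qquad V_b=\sum_ib_ia_i\big(|\xi_i\rangle\langle\psi|+|\psi\rangle\langle\xi_i|\big).
$$

First-order perturbation theory gives $\psi_b=\psi-(H-E)^{-1}V_b\psi+O(\epsilon^2)$, with the inverse taken on the complement of $\psi$. By Eq. (1),

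$$
\langle\psi_b|F_i|\psi_b\rangle=f_i+2\,\mathrm{Re}\langle\phi_i|V_b|\psi\rangle+O(\epsilon^2)=f_i+8\epsilon\,b_i\sqrt{q_i}+O(\epsilon^2). \tag{13}
$$

With Pauli operators on one ancilla, the Hermitian unitary

$$
B_b=Z\otimes V_b/\lambda_H+X\otimes\sqrt{I-V_b^2/\lambda_H^2}
$$

block-encodes $V_b/\lambda_H$. An equal linear combination of $U_H$ and $B_b$ block-encodes $H_b/(2\lambda_H)$. It therefore suffices to count calls to $B_b$.

*The progress measure.* Defer all measurements, and let $\Psi_b$ be the state of the algorithm. Write $b^i$ for $b$ with sign $i$ flipped. For uniformly random $b$, define

$$
\Phi=\sum_iq_i\,\mathbb E_b\|\Psi_b-\Psi_{b^i}\|^2 .
$$

Initially $\Phi=O(\epsilon^2)$, and operations that do not depend on $b$ preserve $\Phi$.

*The final value.* Guess $b_i$ as the sign of $\hat f_i-f_i$. When the algorithm succeeds and $\epsilon$ is small, Eq. (13) implies

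$$
\sum_i\big(\hat f_i-f_i-8\epsilon b_i\sqrt{q_i}\big)^2\le4\epsilon^2 .
$$

A wrong guess contributes at least $64\epsilon^2q_i$ to this sum, so the wrong guesses have total $q$-weight at most $1/16$. Including failures, their expected weight is at most $1/3+1/16<2/5$.

The probabilities of guessing sign $i$ wrongly on $b$ and on $b^i$ sum to at least $1-\|\Psi_b-\Psi_{b^i}\|$. Averaging gives $\sum_iq_i\mathbb E_b\|\Psi_b-\Psi_{b^i}\|\ge1/5$. By Jensen's inequality, $\Phi\ge1/25$ at the end.

*The change per call.* Expanding to first order gives

$$
B_bB_{b^i}-I=XZ\otimes(V_{b^i}-V_b)/\lambda_H+O(\epsilon^2).
$$

Here $V_{b^i}-V_b=-2b_ia_i(|\xi_i\rangle\langle\psi|+|\psi\rangle\langle\xi_i|)$. One call, controlled or not, thus changes $\|\Psi_b-\Psi_{b^i}\|^2$ by at most

$$
\frac{4a_i}{\lambda_H}\big(\|P_i\Psi_b\|+\|P_i\Psi_{b^i}\|\big)+O(\epsilon^2),
$$

where $P_i$ acts on the queried register. We have $\sum_i\|P_i\Psi_b\|^2\le2$ and $\sum_iq_i^2a_i^2=16\epsilon^2/S^2$. By the Cauchy–Schwarz inequality, $\Phi$ changes by at most

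$$
\frac8{\lambda_H}\,\mathbb E_b\sum_iq_ia_i\|P_i\Psi_b\|+O(\epsilon^2)\le\frac{32\sqrt2\,\epsilon}{\lambda_HS}+O(\epsilon^2).
$$

Since $25\cdot32\sqrt2<1200$, the claim follows for small $\epsilon$. ∎

The matrix $\hat g=(\sqrt g+(S/M)I)^2$ strictly exceeds $g$ and has $\mathrm{tr}\sqrt{\hat g}=2S$. By continuity it bounds the metric throughout a neighborhood of $H$. Corollary 3 and Theorem 4 then show that, for small $\epsilon$, the query complexity on that neighborhood is

$$
\Theta\big(\lambda_H\,\mathrm{tr}\sqrt g/\epsilon\big),
$$

with absolute constants.

The proof counts only calls to $B_b$. It therefore also covers algorithms that query $H(\mathbf R')+V_b$ at other geometries $\mathbf R'$, including finite difference methods of any order.

## V. Costs for electronic structure

### A. Bounds on the response from a sum rule

For a nondegenerate ground state, define

$$
\chi=\sum_i\langle\phi_i|H-E|\phi_i\rangle .
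$$

**Corollary 5.** *Given an upper bound on $\chi$, and a lower bound on $\gamma$ for the first alternative, the number of calls to $U_H$ can be taken to be*

$$
O\!\left(1+\lambda_H\min\left\{\frac1\epsilon\sqrt{\frac{M\chi}{\gamma}},\ \frac{M\chi}{\epsilon^2}\right\}\right). \tag{14}
$$

*Proof.* The first alternative follows from $\mathrm{tr}\,g\le\chi/\gamma$.

For the second, keep only the part of each $\phi_i$ with excitation energy above a cutoff $\omega$. The truncated vectors have total squared norm at most $\chi/\omega$. Their residuals in Eq. (10) have total squared norm at most $\omega\chi$. With equal tolerances we may thus take $\Gamma^2=9M\chi/(\omega\epsilon^2)$ and $\varrho^2=9M\omega\chi/\epsilon^2$. Choosing $\omega$ to make $\varrho$ a small constant gives $\Gamma=O(M\chi/\epsilon^2)$. ∎

Now consider a neutral cubic cell of volume $\Omega$, with $\eta=\sum_AZ_A$ electrons. Let $\mathcal P$ project each electron onto a cubic grid of $N$ plane waves. The Hamiltonian used in Ref. [3] is

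$$
H=\mathcal P\Big(T+V_{ee}+\sum_AU_A\Big)\mathcal P,\qquad
U_A=-Z_A\sum_{j=1}^\eta v(\mathbf r_j-\mathbf R_A),\qquad
v(\mathbf r)=\frac{4\pi}\Omega\sum_{\nu\ne0}\frac{e^{i\mathbf k_\nu\cdot\mathbf r}}{|\mathbf k_\nu|^2}.
$$

Here $T$ is the kinetic energy, $V_{ee}$ is the electron repulsion, and $\mathbf k_\nu=2\pi\nu/\Omega^{1/3}$ for $\nu\in\mathbb Z^3$.

For this Hamiltonian, $\chi$ obeys a periodic version of a known force constant identity [25]. Second-order perturbation theory gives

$$
\nabla^2E=\langle\psi|\nabla^2H|\psi\rangle-2\chi ,
$$

where $\nabla^2$ runs over all nuclear coordinates. Poisson's equation for $v$ gives

$$
\langle\psi|\nabla^2H|\psi\rangle=4\pi\sum_AZ_A\big(\rho(\mathbf R_A)-\eta/\Omega\big),
$$

where $\rho$ is the electron density. The nuclear repulsion $\sum_{A<B}Z_AZ_Bv(\mathbf R_A-\mathbf R_B)$ has Laplacian $4\pi(\eta^2-\sum_AZ_A^2)/\Omega$. Writing $E_{\rm tot}$ for $E$ plus this repulsion, we obtain

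$$
\chi=2\pi\sum_AZ_A\Big(\rho(\mathbf R_A)-\frac{Z_A}\Omega\Big)-\frac12\nabla^2E_{\rm tot}. \tag{15}
$$

This identity is exact at every $N$. It shows that $\chi=O(N_a)$ whenever the nuclear charges, the densities at the nuclei, and $-\nabla^2E_{\rm tot}/N_a$ are bounded above. The last condition holds automatically at a local minimum of the energy.

Under these conditions, Eq. (14) gives $O(\lambda_HN_a/(\sqrt\gamma\,\epsilon))$ calls. Compared with the gradient-based bound of Ref. [3], the factor $\lambda_F$ is gone and the gap dependence is quadratically smaller.

For a fixed molecule, these conditions are not needed to control the dependence on the basis. Appendix C proves that $\chi\le C(1+1/\gamma)$ with $C$ independent of $N$. By contrast, $\lambda_F$ grows as $N^{2/3}$ [3].

### B. Toffoli count in first quantization

Qubitization in first quantization achieves [26]

$$
T_H=\widetilde O(\eta),\qquad\lambda_H=O\big(\eta(N/\Omega)^{2/3}+\eta^2(N/\Omega)^{1/3}\big).
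$$

With the generic $U_F$, the force term in Eq. (12) would dominate for large bases. We reduce it by summing over the nuclei before block encoding. Differentiation gives

$$
F_\theta=\frac{4\pi}\Omega\sum_{j,\nu}\frac{J_\theta(\nu)}{|\mathbf k_\nu|^2}\,\mathcal Pe^{i\mathbf k_\nu\cdot\mathbf r_j}\mathcal P,\qquad
J_\theta(\nu)=i\sum_AZ_A(\boldsymbol\theta_A\cdot\mathbf k_\nu)e^{-i\mathbf k_\nu\cdot\mathbf R_A}.
$$

Fewer than $8N$ values of $\nu$ contribute, and all have $|\mathbf k_\nu|=O((N/\Omega)^{1/3})$.

With equal tolerances, $|\theta_i|\le\sigma=O(\sqrt{N_a}/\epsilon)$. The real and imaginary parts of $J_\theta(\nu)$ are sums of independent terms with mean zero. The squared bounds on these terms sum to at most $\sigma^2|\mathbf k_\nu|^2\|Z\|_2^2$, where $\|Z\|_2^2=\sum_AZ_A^2$. Hoeffding's inequality and a union bound give

$$
\max_\nu|J_\theta(\nu)|\le J_*=O\Big(\sigma\|Z\|_2(N/\Omega)^{1/3}\sqrt{\log(N/\delta)}\Big),
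$$

except with probability $\delta^2/100$.

We build $U_F$ as follows.

1. Prepare a uniform superposition over $j$ and amplitudes proportional to $1/|\mathbf k_\nu|$ over $\nu$, as for the Hamiltonian [26].
2. Compute $J_\theta(\nu)/J_*$ with $\widetilde O(N_a)$ gates, write it into an ancilla amplitude, and uncompute it.
3. Shift the momentum of electron $j$ by $\nu$, flagging shifts that leave the grid. This takes $\widetilde O(\eta)$ gates.
4. Undo the first step.

Since $\sum_\nu4\pi/(\Omega|\mathbf k_\nu|^2)=O((N/\Omega)^{1/3})$, this achieves

$$
T_F=\widetilde O(\eta),\qquad\Lambda=\widetilde O\big(\sigma\eta\|Z\|_2(N/\Omega)^{2/3}\big).
$$

Theorem 2(b) now gives the Toffoli count

$$
\widetilde O\!\left(\frac{\eta\sqrt{N_a}}\epsilon\Big[\lambda_H\sqrt{\mathrm{tr}\,g}+\eta\|Z\|_2(N/\Omega)^{2/3}\Big]\right). \tag{16}
$$

Table II evaluates Eq. (16) for $\Omega=\Theta(N_a)$, a constant gap, and the boundedness conditions below Eq. (15). As in Ref. [3], we take $N$ large enough that $\lambda_H=O(N^{2/3}N_a^{1/3})$.

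| Method | Toffoli count |
|---|---|
| Overlap estimation [3] | $\widetilde O(N^{4/3}N_a^{23/6}/\epsilon)$ |
| Gradient-based estimation, as tabulated in [3] | $\widetilde O(N^{4/3}N_a^{10/3}/\epsilon)$ |
| The same, using $\Omega=\Theta(N_a)$ in $\lambda_F$ as well | $\widetilde O(N^{4/3}N_a^{8/3}/\epsilon)$ |
| Finite differences [3] | $\widetilde O(N^{2/3}N_a^{17/6}/\epsilon)$ |
| This work | $\widetilde O(N^{2/3}N_a^{7/3}/\epsilon)$ |

*Table II. Costs in first-quantized plane waves, excluding state preparation. The finite difference entry further assumes $c=O(1)$ and requires repeated preparations of the state.*

### C. A metallic chain

A solvable example shows how loose the gap-based bounds can be. Take free spinless fermions with unit hopping on a ring of $N_a\equiv2\pmod4$ sites, at half filling. Couple one coordinate to the density on each site, so that $F_j=c_j^\dagger c_j$.

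The single-particle levels are $\pm2\sin(\pi(2a-1)/N_a)$ for $1\le a\le(N_a+2)/4$, each at most doubly degenerate. At fixed particle number, $\gamma=4\sin(\pi/N_a)$. A particle in level $a$ and a hole in level $b$ have energy at least $8(a+b-1)/N_a$. The corresponding matrix element of $F_j$ has modulus $1/N_a$. By Eq. (2),

$$
g_{jj}\le\frac1{16}\sum_{a,b\le N_a}\frac1{(a+b-1)^2}=O(\log N_a).
$$

This is the logarithm familiar from Anderson's orthogonality catastrophe [27].

Our algorithm therefore uses $O(\lambda_HN_a\sqrt{\log N_a}/\epsilon)$ calls. Since $\mathrm{Var}_\psi F_j=1/4$, each gap-based expression in Eq. (3) instead gives $\Theta(\lambda_HN_a^2/\epsilon)$. The factor $1/\gamma$ has been replaced by $\sqrt{\log(1/\gamma)}$.

## VI. Conclusion

The number of Hamiltonian calls needed to read an energy gradient from an eigenstate is $\Theta(\lambda_H\,\mathrm{tr}\sqrt g/\epsilon)$, locally around each Hamiltonian and for small $\epsilon$. The optimal algorithm never reflects about the eigenstate. The gap and the norms of the force operators entered earlier Hamiltonian query counts only as upper bounds on the response. Since the $F_i$ were arbitrary Hermitian operators, the result also covers dipole moments and other first-order properties.

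Three limitations remain.

- From one copy, our cost is polynomial in the inverse of the permitted disturbance $\delta$. The gap-based methods of Refs. [11, 12] are polylogarithmic in it. If only a small failure probability is wanted, $O(\log\delta^{-1})$ independent runs on fresh copies suffice.
- The lower bound concerns black-box access, and its perturbations are not Coulomb operators. An algorithm that exploits spatial locality could do better.
- Our costings are asymptotic. Compiled gate counts and values of $g$ for specific molecules are needed to determine the practical saving.

## Appendix A: Discretization of the clock

For $L\ge16$ we have $\mathcal N^2=\Theta(L)$, so $\|\mathcal Sv\|=O(\sup|v|)$ for every function $v$. By Eq. (6), $u$ and its first three time derivatives are bounded by absolute constants. This gives $\|v_j\|=O(1)$ and $\|v_{j+1}-v_j\|=O(h)$.

At a fixed time, $u$ extends to a $C^3$ function of period 4. For $m\ne0$, its Fourier coefficients are

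$$
\hat u_m=\frac14\int u_0(x-t)\,e^{-i\omega_m\varphi(x)}\,dx,\qquad\omega_m=\frac{\pi m}2,\qquad\varphi(x)=x+\frac{fW(x)}{\omega_m}.
$$

If $|m|\ge L/2\ge4|f|$, then $|fw/\omega_m|\le4/(3\pi)<1/2$. Hence $\varphi'\ge1/2$, and $\varphi'$ and its first three derivatives are bounded by absolute constants. For a compactly supported $C^1$ amplitude $a$, integration by parts gives

$$
\int a\,e^{-i\omega_m\varphi}=\frac1{i\omega_m}\int(a/\varphi')'\,e^{-i\omega_m\varphi}.
$$

Three applications yield $|\hat u_m|=O(|m|^{-3})$, uniformly in $f$ and $t$.

On the grid, mode $m$ coincides with the mode $m'\equiv m\pmod L$ in $[-L/2,L/2)$, and $|m'|\le|m|$. Therefore

$$
\|p_L\mathcal Su-\mathcal Spu\|=O\Big(\sum_{|m|\ge L/2}|m|\,|\hat u_m|\Big)=O(1/L).
$$

It follows that $\mathcal S\partial_tu=-i(p_L+fw)\mathcal Su+O(1/L)$. The trapezoid rule on $[jh,(j+1)h]$ has error $O(h^3)$, which proves Eq. (9).

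The state $u_{\rm in}$ is supported on the first $L/4$ sites, where it is a combination of at most five Fourier modes. It can thus be prepared with $\mathrm{polylog}(L)$ gates.

## Appendix B: Subroutines

**Cayley transforms.** Let a Hermitian operator $Y$ be block-encoded with normalization $\beta\ge1$. The function $x\mapsto\mathrm{cay}(\beta x)$ is analytic and bounded by 5 in the strip $|\mathrm{Im}\,x|\le1/(2\beta)$. Its Chebyshev truncation of degree $O(\beta\log(\beta/\delta'))$ therefore has error at most $\delta'$ on $[-1,1]$ [28].

Quantum singular value transformation block-encodes any bounded polynomial of degree $d$, with constant normalization, using $O(d)$ calls [29]. Since $\mathrm{cay}(Y)$ is unitary, a constant number of rounds of robust oblivious amplitude amplification removes this normalization [29]. Thus $\mathrm{cay}(Y)$ can be applied to error $O(\delta')$ with $O(\beta\log(\beta/\delta'))$ calls.

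The even function $1/(1+\beta^2x^2)=(1+\mathrm{Re}\,\mathrm{cay}(\beta x))/2$ has an approximation of the same degree. Applying it to the singular values of $B$ gives the block encoding used in Sec. III E.

**The initial energy estimate.** Run phase estimation on $e^{-iH/\lambda_H}$ with $J=\log_2(\lambda_H/\tau)+O(1)$ bits. Take the median of $O(\log\delta^{-1})$ runs and clip it to $[-\lambda_H,\lambda_H]$. The ideal circuit leaves $\psi$ unchanged.

Evolution for time $2^j/\lambda_H$ to error $\delta'$ costs $O(2^j+\log(1/\delta'))$ calls [21]. It suffices to take $\delta'$ of order $\delta/(J\log\delta^{-1})$. Since $2^J\ge1/\delta$, each run then costs $O(2^J)$ calls.

**Pointer readout.** Ideally, pointer $i$ ends in the state $\sum_mc_me^{-im\alpha}|m\rangle$, where $\alpha=8f_i/(D\epsilon_i)\in[-1,1]$. A Fourier measurement returns $\hat\alpha\in(2\pi\mathbb Z/D)\cap[-\pi,\pi)$ with probability $D^{-1}|\sum_mc_me^{im(\hat\alpha-\alpha)}|^2$. Since $c_{\pm D/2}=0$,

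$$
\mathbb E\,e^{i(\hat\alpha-\alpha)}=\sum_mc_mc_{m+1}=\cos(\pi/D).
$$

For $|x|\le\pi+1$ we have $x^2\le6(2-2\cos x)$. Thus $\mathbb E(\hat\alpha-\alpha)^2\le6\pi^2/D^2$. The estimate $\hat f_i=D\epsilon_i\hat\alpha/8$ has mean squared error at most $6\pi^2\epsilon_i^2/64<\epsilon_i^2$.

## Appendix C: Independence of the response from the basis size

Fix the cell, the nuclei and the electron number. Below, $C$ denotes constants that may depend on these but not on $N$.

Let $Q=(1+T)^{1/2}$, and let $P_\alpha$ be a component of the total electron momentum. The periodic potential $v$ differs from $1/|\mathbf r|$ by a bounded function on the cell. Hardy's inequality therefore gives $\|X\xi\|\le C\|Q\xi\|$ for $X=U_A$ and $X=V_{ee}$. The same bound is immediate for $X=P_\alpha$.

For $\xi$ in the plane-wave space, it follows that

$$
\langle\xi|H|\xi\rangle\ge\tfrac12\|Q\xi\|^2-C\|\xi\|^2 .
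$$

The ground energy does not increase as the basis grows, so it is bounded above. Hence

$$
\|Q\xi\|^2\le C\langle\xi|1+H-E|\xi\rangle ,
$$

and in particular $\|Q\psi\|\le C$.

For $i=(A,\alpha)$ we have $F_i=-i\mathcal P[P_\alpha,U_A]\mathcal P$. Put $\chi_i=\langle\phi_i|H-E|\phi_i\rangle$, and note that $\|\phi_i\|^2\le\chi_i/\gamma$. By Eq. (1),

$$
\chi_i=|\langle\phi_i|F_i|\psi\rangle|\le\|P_\alpha\phi_i\|\,\|U_A\psi\|+\|U_A\phi_i\|\,\|P_\alpha\psi\|\le C\|Q\phi_i\|\le C\sqrt{(1+1/\gamma)\chi_i}.
$$

Thus $\chi_i\le C(1+1/\gamma)$. Summing over $i$ gives the bound quoted in Sec. V A.
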